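\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I_V}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\T}{\mathfrak T}
\newcommand{\Sym}{\mathsf S}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Det}{Det}

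\title{Twists of coherent microdifferential modules\\ along bicharacteristic leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D'Agnolo and Schapira proved that a twisted microdifferential module which is globally simple along an involutive submanifold $V$ forces a class $\kappa$ to be trivial on each bicharacteristic leaf. We treat arbitrary coherent modules supported in $V$. The class $\kappa$ is always trivial on the universal cover of a leaf meeting the support. For regular $V$ and leaves with finite fundamental group, this condition is also sufficient for existence along the leaf. In multiplicity $r$ one has $\kappa^r=1$ if the slope of the module is less than $1/2$, and this bound is sharp. As an application, every non zero coherent $\D$-module with non trivial twist on a Grassmannian has a characteristic covector of maximal rank.
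\end{abstract}

\section*{Introduction}

The massless field equations are systems on the Grassmannian of planes in $\C^4$ whose characteristic covectors, viewed as $2\times2$ matrices, have rank at most one. D'Agnolo and Schapira \cite{DS} proved that a system with these characteristics cannot be twisted, provided it is globally simple. One may wonder whether a twist becomes possible for systems with multiple characteristics and no Levi condition, or with a smaller and possibly singular characteristic variety. We show that it does not. This follows from a general statement on involutive submanifolds.

Let $X$ be a complex manifold, $V\subset\dot T^*X$ a conic involutive submanifold and $\Sigma$ a bicharacteristic leaf. Comparing a twist $\T$ with that of the relative half-forms gives a class
\[
\kappa=[\T]\cdot[\Omega_{\Sigma/X}^{1/2}]^{-1}\in H^2(\Sigma;\C^\times).
\]
By \cite[Theorem 7.1]{DS}, $\kappa=1$ if some module with twist $\T$ is globally simple along $V$. It is also noted there that $\kappa^r=1$ for globally $r$-simple modules. Both statements require a global lattice which satisfies the Levi condition and has locally free symbol on $V$.

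Now let $\M$ be \emph{any} coherent module with twist $\T$, supported in $V$ and non zero along $\Sigma$. Let $r\geq0$ be its multiplicity along $V$. Our results are as follows (Theorems \ref{th:main} and \ref{th:conv}).
\begin{itemize}
\item The class $\kappa$ is trivial on the universal cover of $\Sigma$. If $V$ is regular and $\pi_1(\Sigma)$ is finite, this condition is necessary and sufficient for such an $\M$ to exist along $\Sigma$.
\item If the slope of $\M$ is less than $1/2$, then $\kappa^r=1$. The slope measures the failure of the Levi condition at generic points of $V$; the modules of \cite{DS} have slope $0$. In particular, $r=1$ implies $\kappa=1$ with no further hypothesis.
\item The bound $1/2$ is optimal. There are modules of multiplicity $2$ and slope $1/2$, with compact leaves, for which $\kappa$ has infinite order (Proposition \ref{pr:heat}).
\end{itemize}
As a complement we examine the converse of \cite[Theorem 7.1]{DS} along a leaf of a regular $V$. It holds exactly when a quantized holonomy representation lifts. This is so for finite holonomy, but not always (Proposition \ref{pr:lyness}). For leaves with infinite fundamental group, we do not determine all the twists carried by coherent modules.

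For Lagrangian submanifolds, existence theorems are due to Kashiwara \cite{K}; see also \cite{BGKP}. Polesello and Schapira \cite{PS} quantized the space of leaves of an involutive submanifold. D'Agnolo and Polesello \cite{DP} described the simple and the regular WKB modules when the leaves are the fibers of a map, and Section \ref{se:hol} is a leafwise variant of these constructions. Baranovsky \cite{Ba} obtained conditions on all Chern classes of a quantizable vector bundle on $V$, a case where the slope is $0$. Our main concern is with modules having neither regular singularities nor a global lattice.

The proof has three steps.
\begin{itemize}
\item[(i)] Along the universal cover of $\Sigma$ we construct a simple module $\N$, twisted by half-forms.
\item[(ii)] We extend $\M$ to operators of infinite order. By the structure theorem of \cite{SKK}, the morphisms from $\N$ to this extension form a non zero locally constant sheaf. Its twist is $\kappa$, and its rank is in general infinite.
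\item[(iii)] We attach to $\M$ a determinant line bundle on $V$. A trace construction, in the spirit of Gabber \cite{Ga}, gives a connection along the leaves. For slope $s$ the error terms have order $2s-1$, which explains the bound $1/2$.
\end{itemize}

\section{Review on twisted sheaves}

We keep the conventions of \cite{DS}. A \emph{twist} on a manifold $\Sigma$ is a stack of twisted sheaves $\T$. It is determined up to equivalence by a class $[\T]\in H^2(\Sigma;\C^\times)$. If $\{c_{ijk}\}$ represents this class, a sheaf with twist $\T$ is given by local sheaves and gluing isomorphisms satisfying $\theta_{ij}\theta_{jk}=c_{ijk}\theta_{ik}$. For a twisted line bundle $\mathcal F$, we write $[\mathcal F]$ for the class of its twist. This class becomes trivial in $H^2(\Sigma;\cO_\Sigma^\times)$. If $\mathcal F$ has a flat connection, local horizontal frames show that $[\mathcal F]=1$.

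\begin{lemma}\label{le:sc}
Let $\Sigma$ be simply connected. If there is a non zero locally constant sheaf of vector spaces with twist $\T$, of finite or infinite rank, then $[\T]=1$.
\end{lemma}

\begin{proof}
Let $W$ be the stalk. On a good covering, the $\theta_{ij}\in GL(W)$ define a locally constant torsor under $GL(W)/\C^\times$. This torsor is trivial, so a change of local frames makes all $\theta_{ij}$ scalar. Since $W\neq0$, the cocycle $\{c_{ijk}\}$ is their coboundary.
\end{proof}

\section{Review on microdifferential modules}

This section fixes the terminology and states the classical results that we use. General references are \cite{SKK,KO,S}.

Write $\E=\E_X$. For real $\lambda$, let $\E(\lambda)$ be the sheaf of operators of order at most $\lambda$, and set $\sigma_\lambda=0$ if $\lambda\notin\Z$. For a conic involutive submanifold $V\subset\dot T^*X$, set
\[
\I=\{P\in\E(1)|_V;\ \sigma_1(P)|_V=0\},\qquad \I^0=\E(0)|_V.
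\]
Let $\M$ be a coherent $\E$-module supported in $V$. A \emph{lattice} is a coherent $\E(0)$-submodule $L$ generating $\M$; lattices exist locally. The \emph{multiplicity} of $\M$ is that of $L/\E(-1)L$ along $V$. One calls $\M$ \emph{globally simple} if it has a lattice with $\I L\subset L$ and $L/\E(-1)L$ locally isomorphic to $\cO_V(0)$. Such a lattice is a \emph{$V$-lattice}.

\begin{definition}
Let $s\in[0,1)$ be rational. We say that $\M$ has \emph{slope at most $s$} if, near each point of a dense open subset of $V$, there are a lattice $L$ and a constant $c$ with
\[
\I^kL\subset\E(ks+c)L\qquad\text{for all }k\geq0.
\]
\end{definition}

The number $1/(1-s)$ plays the role of the irregularity of \cite{Ao}. Modules with regular singularities along $V$ have slope $0$. In multiplicity $r\geq1$, the $r$-th power of the ideal of $V$ generically kills $L/\E(-1)L$. Hence $\I^rL\subset\E(r-1)L$ generically, and
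\begin{equation}\label{eq:slope}
\text{multiplicity $r\geq1$ implies slope at most $1-1/r$.}
\end{equation}

By a \emph{leaf} we mean a connected manifold $\Sigma$ with a map $j\colon\Sigma\to V$ which is a local isomorphism to a bicharacteristic leaf. Thus open subsets and coverings are allowed.

\begin{definition}
Let $\T$ be a twist on $\Sigma$. A \emph{$V$-module along $\Sigma$} with twist $\T$ is a $j^{-1}\E$-module with twist $\T$ which is locally the inverse image of a coherent $\E$-module supported in $V$. We set
\[
\kappa(\T)=[\T]\cdot[\Omega^{1/2}_{\Sigma/X}]^{-1}\in H^2(\Sigma;\C^\times).
\]
\end{definition}

By coherence, the gluing isomorphisms of such a module extend locally to $V$. Hence multiplicity, slope and global simplicity make sense for it, as does any local construction which is functorial for isomorphisms. The setting of \cite{DS} is that of a twist pulled back from $X$.

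\subsection*{The local model}

From here to the end of Section \ref{se:det}, we assume that $V$ is \emph{regular}: the canonical $1$-form $\alpha_X|_V$ does not vanish. A quantized contact transformation, which we call a \emph{chart}, then reduces us locally to
\[
X=\C^d_x\times Y,\qquad Y=\C^m_y\times\C_t,\qquad V=\{\xi=0\},
\]
near the point $x=\xi=0$, $(y,t;\eta,\tau)=z:=(0,0;0,1)$. The leaves are the fibers of $V\to T^*Y$. Set $\partial_a=\partial_{x_a}$. Let $\B\subset\E|_V$ be the ring of operators whose total symbol is independent of $\xi$.

\begin{itemize}
\item[(A)] \emph{Division} \cite[Ch.~I, II]{S}. Each $P\in\E(k)|_V$ is locally of the form $\sum Q_a\partial_a+P'$, with $Q_a\in\E(k-1)$ and $P'\in\B(k)$. The stalks of the coherent rings $\B$ and $\B(0)$ are Noetherian domains. A coherent $\E$-module supported in $V$ is $\B$-coherent, and its coherent $\E(0)$-submodules are of finite type over $\B(0)$.

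\item[(B)] \emph{Simple systems} \cite{SKK,KO}. A globally simple module, with its $V$-lattice, is locally isomorphic to $\cL=\E/\sum\E\partial_a$ with the lattice $\E(0)\cdot1$. The ring $\mathcal End(\cL)^{\rm op}$ is the inverse image of $\E_Y$ on $V$.

\item[(C)] \emph{Quantized contact transformations} \cite{SKK}, \cite[\S5]{PS}. These are the isomorphisms of filtered $\C$-algebras which induce a homogeneous symplectic transformation on symbols. Every such transformation has local quantizations. The images of the coordinates and derivations determine a quantization, and may be any operators with the right symbols and the canonical commutation relations. A quantization of the identity near $z$ is $\Ad(b\,\partial_t^\lambda)$, with $b\in\E_Y(0)^\times$ and a unique $\lambda\in\C$.

\item[(D)] \emph{Determinant} \cite{SK}. There is a multiplicative map $\Det$ from square matrices over $\E$ to homogeneous functions with the following property. If $\ord g_{ij}\leq k_i-l_j$ for integers $k_i,l_j$, then $\Det g=\det(\sigma_{k_i-l_j}(g_{ij}))$, provided the right hand side is not identically zero.
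\end{itemize}

\subsection*{Half-forms}

An \emph{action} of $\I$ on a twisted line bundle on $V$ is an additive map $P\mapsto\nabla_P$ such that
\[
\nabla_P(fe)=H_{\sigma_1(P)}(f)\,e+f\nabla_Pe,\qquad \nabla_{QP}=\sigma_0(Q)\nabla_P
\]
for $f\in\cO_V$ and $Q\in\E(0)$. It has \emph{level} $r$ if $\nabla_1=r$. It is \emph{flat} if the $\nabla_{\partial_a}$ commute in every chart. Levels add under tensor product. By (A), an action of level $0$ depends only on the vector field $H_{\sigma_1(P)}|_V$, so it is a connection along the leaves.

\begin{itemize}
\item[(E)] \emph{Subprincipal symbol} \cite{KO}, \cite[\S\S5--6]{DS}. The twisted line bundle $\Omega^{1/2}_{V/X}$ has a flat action of level $1$, and $j^*\Omega_{V/X}\simeq\Omega_{\Sigma/X}$.
\end{itemize}

\section{Simple systems and holonomy}\label{se:hol}

Here we glue simple modules along a leaf; compare \cite[\S7]{PS} and \cite{DP}.

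Set $A=\E_{Y,z}$; its center is $\C$. Let $H$ be the group of germs of homogeneous symplectic transformations fixing $z$, viewed as acting on functions. Let $G$ be the group of germs of their quantizations, and $G_0=\Ad(A(0)^\times)$. By (C) there is an exact sequence
\begin{equation}\label{eq:GH}
1\to\C\to G/G_0\to H\to1.
\end{equation}

Let $\N$ be globally simple along an open subset of $\Sigma$, with a chosen $V$-lattice. By (B), the sheaf $\mathcal End(\N)^{\rm op}$ is locally constant. A chart and a lattice preserving isomorphism $\N\simeq\cL$ identify it with $A$. Two such identifications differ by an element of $G$, which lies above the change of transversal coordinates. Their composites with elements of $G$ thus form a locally constant $G$-torsor $\mathcal P(\N)$.

Any two such modules are locally isomorphic, together with their lattices, by an isomorphism which is unique up to $A(0)^\times$. Hence the quotients $\mathcal P(\N)/G_0$ glue to a $G/G_0$-torsor $\mathcal Q$ on $\Sigma$. Its monodromy
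\[
\hat\rho\colon\pi_1(\Sigma)\to G/G_0
\]
lifts the holonomy $\rho\colon\pi_1(\Sigma)\to H$ of the leaf.

\begin{proposition}\label{pr:simple}
There is a globally simple module along $\Sigma$, for some twist, if and only if $\hat\rho$ lifts to a homomorphism $\pi_1(\Sigma)\to G$.
\end{proposition}

\begin{proof}
Scalars act trivially on endomorphisms by conjugation. Thus, even for a twisted $\N$, the torsor $\mathcal P(\N)$ is globally defined, and it lifts $\mathcal Q$.

Conversely, let $\mathcal P$ be a $G$-torsor lifting $\mathcal Q$. On a fine good covering $\{U_i\}$, choose sections $s_i$ of $\mathcal P$, with $s_j=s_ig_{ij}$. Choose simple modules $\N_i$ with $V$-lattices, and sections $m_i$ of $\mathcal P(\N_i)$ having the same image in $\mathcal Q$ as $s_i$. The lattice preserving isomorphisms $\N_j\to\N_i$ form a constant non empty sheaf on $U_{ij}$. After correction by an element of $A(0)^\times$, one of them, $\theta_{ij}$, sends $m_j$ to $m_ig_{ij}$. Then $\theta_{ij}\theta_{jk}\theta_{ik}^{-1}$ fixes $m_i$. It is therefore central in $A$, hence scalar. So the $\N_i$ glue to a twisted module.
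\end{proof}

Introduce the operators
\[
\hbar=\partial_t^{-1},\quad q_i=y_i,\quad p_i=\hbar\partial_{y_i},\quad
\hat t=t+\tfrac14\textstyle\sum(q_ip_i+p_iq_i).
\]
Their non zero commutators are $[p_i,q_i]=\hbar$, $[\hat t,\hbar]=\hbar^2$, and $[\hat t,\ell]=\frac12\hbar\ell$ for $\ell$ linear in $(q,p)$. By (C) we get an embedding
\begin{equation}\label{eq:Sp}
Sp_{2m}(\C)\times\C\hookrightarrow G.
\end{equation}
The first factor acts linearly on $(q,p)$ and fixes $\hbar$ and $\hat t$. An element $\lambda$ of the second acts by $\Ad(\partial_t^\lambda)$, that is, by $\hat t\mapsto\hat t+\lambda\hbar$.

\begin{lemma}\label{le:finite}
If the image of $\rho$ is conjugate in $H$ to a subgroup of $Sp_{2m}(\C)$, then $\hat\rho$ lifts. This holds if the image of $\rho$ is finite.
\end{lemma}

\begin{proof}
By \eqref{eq:GH}, the subgroup \eqref{eq:Sp} maps isomorphically onto the preimage of $Sp_{2m}(\C)$ in $G/G_0$. This gives the first assertion.

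For a finite group, averaging $\tau$ gives an invariant function $\tau'$ of degree one with $\tau'(z)=1$. The contact form $\alpha_Y/\tau'$ is invariant. On the symplectic germ of its Reeb orbits, the equivariant Darboux theorem gives coordinates $(q,p)$ in which the group is linear. The form $\alpha_Y/\tau'-\frac12(p\,dq-q\,dp)$ is closed and invariant. Its primitive vanishing at $z$ is invariant, and provides the remaining coordinate.
\end{proof}

\section{Horizontal sections of infinite order}

Let $\E^\infty$ be the ring of operators of infinite order, and set $\M^\infty=\E^\infty\otimes_\E\M$. The proposition below belongs to the structure theory of \cite[Ch.~II, \S5]{SKK}. We deduce the form we need from the following facts; see \cite[Ch.~II, \S3 and Theorem 5.2.1]{SKK} and \cite[Ch.~II]{S}.
\begin{itemize}
\item The ring $\E^\infty$ is faithfully flat over $\E$, and charts extend to it.
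\item If $P$ has principal symbol $\xi_a^k$, then locally $\E^\infty/\E^\infty P\simeq(\E^\infty/\E^\infty\partial_a)^k$.
\item For $\M$ coherent and supported in $V$, the non characteristic restriction $\M_Y=(\M/\sum x_a\M)|_{x=0}$ is a coherent $\E_Y$-module with support $\operatorname{supp}\M\cap\{x=0\}$. Moreover $\M_Y^\infty\simeq(\M^\infty/\sum x_a\M^\infty)|_{x=0}$.
\end{itemize}

\begin{proposition}\label{pr:prop}
Let $\M$ be coherent and supported in $V$. Then $\K=\mathcal Hom_\E(\cL,\M^\infty)$ is locally constant on the leaves, and its stalk is non zero at each point of $\operatorname{supp}\M$.
\end{proposition}

\begin{proof}
Fix $a$. For a coherent module $\N$ supported in $\{\xi_a=0\}$, let $\K_a(\N)$ be the kernel of $\partial_a$ on $\N^\infty$. We claim that:
\begin{itemize}
\item[(1)] $\partial_a$ is surjective on $\N^\infty$;
\item[(2)] $\K_a(\N)$ is locally an inverse image by the projection forgetting $x_a$;
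\item[(3)] $\K_a(\N)\to\N^\infty/x_a\N^\infty$ is an isomorphism on $\{x_a=0\}$.
\end{itemize}
These hold for $\E/\E\partial_a$, where $\partial_a$ acts by differentiating symbols independent of $\xi_a$. Hence they hold for $\E/\E P$ when $\sigma(P)=\xi_a^k$. By the Nullstellensatz, any $\N$ is locally the cokernel of a morphism between finite sums of such modules. This gives (1). By the snake lemma $\K_a$ is then an exact functor, so (2) and (3) pass to cokernels.

The sheaf $\K$ is the kernel of $(\partial_b)_{b\neq a}\colon\K_a(\M)\to\K_a(\M)^{d-1}$. It thus satisfies (2) for every $a$, and is locally constant on the leaves.

At a point with $x=0$, let $e_a$ be the projector of $\M^\infty$ onto $\K_a(\M)$ along $x_a\M^\infty$. For $b\neq a$ it commutes with $x_b$ and $\partial_b$, hence with $e_b$. The product of the $e_a$ identifies the stalks of $\K$ and of $\M_Y^\infty$. The latter is non zero at points of $\operatorname{supp}\M$.
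\end{proof}

\section{The determinant of a coherent module}\label{se:det}

This section is devoted to the proof of the following statement.

\begin{proposition}\label{pr:det}
Fix a rational $s\in[0,1)$. To a coherent module $\M$ supported in $V$, of multiplicity $r\geq1$ and slope at most $s$, one can attach a line bundle $\det\M$ on $V$. The construction is local and functorial for isomorphisms, and a scalar $c$ acts on $\det\M$ by $c^r$. If $s<1/2$, then $\det\M$ has a functorial flat action of $\I$ of level $r$.
\end{proposition}

Take a chart at a point $\nu\in V$. Since $\B_\nu$ is a Noetherian domain, the quotient of $\M_\nu$ by its torsion embeds in a free $\B_\nu$-module. By coherence, there is near $\nu$ a $\B$-linear map $\phi\colon\M\to\B^n$ whose kernel consists of the sections with nowhere dense support in $V$. This kernel is therefore a coherent $\E$-submodule, independent of all choices. Dividing by it changes neither $r$ nor the slope, so we assume that it is zero.

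Fix an integer $N\geq1$ with $Ns\in\Z$. An \emph{$s$-filtration} is an increasing family of lattices $F_\lambda$, $\lambda\in\frac1N\Z$, such that
\[
F_{\lambda+k}=\E(k)F_\lambda\quad(k\in\Z),\qquad \I F_\lambda\subset F_{\lambda+s},
\]
and such that each $\gr^F_\lambda=F_\lambda/F_{\lambda-1/N}$ is torsion free over $\cO_V(0)$. These quotients are indeed $\cO_V(0)$-modules, since $s<1$.

\begin{lemma}
The module $\M$ locally admits an $s$-filtration.
\end{lemma}

\begin{proof}
Set $\ord u=\ord\phi(u)$. By analytic continuation, the order of a section is locally constant. Let $L$ be a lattice, generated over $\B(0)$ by finitely many sections $v_i$ on a connected neighborhood of $\nu$. Then $\I^kL$ is generated over $\B(0)$ by the $\partial_x^\alpha v_i$ with $|\alpha|\leq k$. The slope condition at one point of this neighborhood gives $\ord(\partial_x^\alpha v_i)\leq|\alpha|s+c$. The same bound then holds at $\nu$. Define
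\[
F_{\lambda,\nu}=\{u\in\M_\nu;\ \ord(Pu)\leq\lambda+ks\text{ for all }k\geq0\text{ and }P\in(\I^k)_\nu\}.
\]
This $\E(0)_\nu$-module contains $(\E(\lambda-c)L)_\nu$. It is finitely generated, since $\phi$ embeds it in $\B(\lambda)_\nu^n$. The required relations follow from the definition and from $\I\partial_t=\partial_t\I$.

Suppose that $bu\in F_{\lambda,\nu}$, with $b\in\B(0)_\nu$ and $\sigma_0(b)\neq0$. For each $k$, the sheaf $\I^kbu$ is generated over $\B(0)$, near $\nu$, by finitely many sections of order at most $\lambda+ks$. Where $b$ is invertible, it equals $\I^ku$. As orders are locally constant, $u\in F_{\lambda,\nu}$. So the graded pieces are torsion free at $\nu$. There are finitely many $\lambda$ modulo $\Z$, so by coherence the filtration and its properties extend to a neighborhood.
\end{proof}

\subsection*{The line bundle}

Extending scalars in $\gr^F=\bigoplus_\lambda\gr^F_\lambda$ from $\bigoplus_k\cO_V(k)$ to $\cO_V$, we get a coherent $\cO_V$-module $\mathcal G^F$ of rank $r$. It is torsion free, hence locally free outside codimension two. Where it is free, choose $u_i\in F_{\lambda_i}$ whose classes $[u_i]$ form a basis of $\gr^F$. We call the column $u=(u_i)$ an \emph{adapted basis}, and set $e_u=[u_1]\wedge\dots\wedge[u_r]$. By (A) and Nakayama's lemma, in any chart
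\begin{equation}\label{eq:basis}
F_\lambda=\textstyle\bigoplus_i\B(\lambda-\lambda_i)\,u_i.
\end{equation}
Any other adapted basis is $u'=gu$, with $g\in GL_r(\B)$ and
\begin{equation}\label{eq:g}
\ord g_{ij}\leq\lambda'_i-\lambda_j,\qquad\ord(g^{-1})_{ij}\leq\lambda_i-\lambda'_j.
\end{equation}
We have
\begin{equation}\label{eq:Det}
e_{u'}=\det\bigl(\sigma_{\lambda'_i-\lambda_j}(g_{ij})\bigr)\,e_u=\Det(g)\,e_u.
\end{equation}
For the second equality, apply (D) to the integer parts of the $\lambda'_i$ and $\lambda_j$. When the indices are ordered by fractional parts, the resulting symbol matrix is block triangular, and its block diagonal part is the matrix in \eqref{eq:Det}.

Let $F'$ be another $s$-filtration. Any two lattices are locally contained in shifts of each other. Hence the images of $F_\lambda\cap F'_{\lambda+\mu}$ in $\gr^F_\lambda$ define a finite filtration of $\mathcal G^F$, indexed by $\mu$. Symmetrically, $F$ filters $\mathcal G^{F'}$. The two associated graded sheaves coincide, since both come from the quotients
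\begin{equation}\label{eq:bigr}
\frac{F_\lambda\cap F'_{\lambda'}}{F_{\lambda-1/N}\cap F'_{\lambda'}+F_\lambda\cap F'_{\lambda'-1/N}}.
\end{equation}
The determinant line bundle of a coherent sheaf on a manifold is canonically that of its graded sheaf for a finite filtration. We thus get an isomorphism
\[
\iota_{F'F}\colon\det\mathcal G^F\xrightarrow{\ \sim\ }\det\mathcal G^{F'}.
\]

On a dense open set the quotients \eqref{eq:bigr} are locally free. Lifting bases of them gives a basis $v$ adapted to both $F$ and $F'$, and $\iota_{F'F}$ identifies the two generators $e_v$. By \eqref{eq:Det}, if $u$ is adapted to $F$ and $u'=gu$ is adapted to $F'$, then $e_{u'}=\Det(g)\,\iota_{F'F}(e_u)$. Since $\Det$ is multiplicative, the $\iota_{F'F}$ satisfy the cocycle condition on a dense open set, hence everywhere. They glue the $\det\mathcal G^F$ to a line bundle $\det\M$. Neither $\mathcal G^F$ nor $\iota_{F'F}$ depends on a chart, and the functorial properties are clear.

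\subsection*{The action}

Assume now that $s<1/2$. Fix an adapted basis $u$. We say that a matrix $C$ has \emph{weight} at most $w$ if $\ord C_{ij}\leq w+\lambda_i-\lambda_j$. For $P\in\I$, by \eqref{eq:basis} we can write $Pu=Cu$ with $C\in M_r(\E)$ of weight at most $s$. The diagonal entries of $C$ have order at most $0$, and we set
\begin{equation}\label{eq:nabla}
\nabla_Pe_u=\sigma_0(\tr C)|_V\cdot e_u.
\end{equation}
In a chart, we write $\partial_au=C_au$ with $C_a\in M_r(\B)$.

\emph{Independence of $C$.} Let $\Delta u=0$, with $\Delta$ of weight at most $s$. By (A), $\Delta=\sum Q_a\partial_a+\Delta'$, where $Q_a$ has weight at most $s-1$ and $\Delta'\in M_r(\B)$. Then
\[
(\Delta'u)_i=-\textstyle\sum_a(Q_a\partial_au)_i\in F_{\lambda_i+2s-1}.
\]
By \eqref{eq:basis}, $\Delta'$ has weight at most $2s-1<0$. Hence $\sigma_0(\tr\Delta)|_V=\sigma_0(\tr\Delta')=0$. So \eqref{eq:nabla} defines an action of level $r$ which does not depend on a chart.

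\emph{Independence of $u$.} It is enough to consider $P=\partial_a$. For $u'=gu$ we have
\[
C'_a=[\partial_a,g]\,g^{-1}+gC_ag^{-1}.
\]
By \eqref{eq:Det}, the first term contributes $\partial_{x_a}\log\Det g$ to $\sigma_0(\tr C'_a)$. By \eqref{eq:g},
\[
\tr(gC_ag^{-1})-\tr C_a=\textstyle\sum_{i,j}[g_{ij},(C_ag^{-1})_{ji}]
\]
has order at most $s-1<0$. Thus $u$ and $u'$ define the same action.

\emph{Flatness.} The relation $[\partial_a,\partial_b]u=0$ gives
\[
[\partial_a,\tr C_b]-[\partial_b,\tr C_a]=\textstyle\sum_{i,j}[(C_a)_{ij},(C_b)_{ji}].
\]
The right hand side has order at most $2s-1<0$. Hence $\nabla_{\partial_a}$ and $\nabla_{\partial_b}$ commute.

We now have a flat action on $\det\mathcal G^F$ outside codimension two. It extends by Hartogs' theorem. A basis adapted to both $F$ and $F'$ gives the same matrices $C_a$ for the two filtrations. So $\iota_{F'F}$ respects the actions on a dense open set, hence everywhere. This proves Proposition \ref{pr:det}. \qed

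\section{Statement of the results}

\begin{theorem}\label{th:main}
Let $V\subset\dot T^*X$ be a conic involutive submanifold and $\Sigma$ a leaf. Let $\M$ be a non zero $V$-module along $\Sigma$, with twist $\T$ and multiplicity $r\geq0$. Set $\kappa=\kappa(\T)$.
\begin{itemize}
\item[\rm(a)] The pull-back of $\kappa$ to the universal cover of $\Sigma$ is trivial.
\item[\rm(b)] The image of $\kappa^r$ in $H^2(\Sigma;\cO_\Sigma^\times)$ is trivial.
\item[\rm(c)] If $\M$ has slope at most $s$ for some $s<1/2$, then $\kappa^r=1$ in $H^2(\Sigma;\C^\times)$. In particular, $\kappa=1$ whenever $r=1$.
\end{itemize}
\end{theorem}

\begin{proof}
As in \cite{DS}, we add a dummy variable: replace $V$ by $V\times\dot T^*\C$, $\Sigma$ by $\Sigma\times\{(0;1)\}$, and $\M$ by its external product with $\E_\C$. The module stays non zero, and $r$ and $\kappa$ do not change. The slope bound is preserved, since $\I$ generates $\mathcal I_{V\times\dot T^*\C}$ over $\E_{X\times\C}(0)$ on either side. So we may assume that $V$ is regular.

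(b), (c). We may assume $r\geq1$. By \eqref{eq:slope} and Proposition \ref{pr:det},
\[
j^*\bigl(\det\M\otimes\Omega_{V/X}^{-r/2}\bigr)
\]
is a line bundle on $\Sigma$ whose twist has class $\kappa^r$. This proves (b). If $s<1/2$, the tensor product has a flat action of level $0$, by (E). Its restriction to $\Sigma$ thus has a flat connection, and $\kappa^r=1$. For $r=1$ the slope is $0$, by \eqref{eq:slope}.

(a). We may assume that $\Sigma$ is simply connected. Proposition \ref{pr:simple} gives a globally simple module $\N$ along $\Sigma$. By (c), its twist has class $[\Omega^{1/2}_{\Sigma/X}]$. The twist of the sheaf $\mathcal Hom_{j^{-1}\E}(\N,\M^\infty)$ therefore has class $\kappa$. By (B) and Proposition \ref{pr:prop}, this sheaf is locally constant and non zero. We conclude by Lemma \ref{le:sc}.
\end{proof}

\begin{theorem}\label{th:conv}
Let $V$ be regular, $\Sigma$ a leaf, and $\T$ a twist on $\Sigma$.
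\begin{itemize}
\item[\rm(a)] A globally simple module with twist $\T$ exists along $\Sigma$ if and only if $\kappa(\T)=1$ and $\hat\rho$ lifts to $G$. The second condition is automatic for finite holonomy.
\item[\rm(b)] Let $\pi_1(\Sigma)$ be finite. A non zero $V$-module with twist $\T$ exists along $\Sigma$ if and only if $\kappa(\T)$ is trivial on the universal cover.
\end{itemize}
\end{theorem}

\begin{proof}
(a). By Theorem \ref{th:main}(c), the twist of any globally simple module has class $[\Omega^{1/2}_{\Sigma/X}]$. Now apply Proposition \ref{pr:simple} and Lemma \ref{le:finite}.

(b). Necessity is Theorem \ref{th:main}(a). Conversely, (a) gives a globally simple module along the universal cover, whose twist is the pull-back of $\T$. Its direct image by this finite covering is a $V$-module with twist $\T$.
\end{proof}

\begin{corollary}
For $V$ regular and $\Sigma$ simply connected, the following are equivalent:
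\begin{itemize}
\item[\rm(i)] $\kappa(\T)=1$;
\item[\rm(ii)] there is a globally simple module along $\Sigma$ with twist $\T$;
\item[\rm(iii)] there is a non zero $V$-module along $\Sigma$ with twist $\T$.
\end{itemize}
\end{corollary}

\section{Sharpness}

We first show that the bound $1/2$ in Theorem \ref{th:main}(c) is optimal. The same example shows that the universal cover in Theorem \ref{th:main}(a) cannot be replaced by a finite cover.

\begin{proposition}\label{pr:heat}
Let $\Lambda=\Z[i]^2$, $T=\C^2/\Lambda$, $X=T\times\C$ and $V=T\times\dot T^*\C$. There is a twisted coherent $\D_X$-module with characteristic variety $\overline V$, multiplicity $2$ and slope $1/2$, for which $\kappa$ has infinite order on each leaf $T\times\{\mathrm{pt}\}$.
\end{proposition}

\begin{proof}
The matrices
\[
C_1=\begin{pmatrix}0&1\\ \partial_t&0\end{pmatrix},\qquad
C_2=\begin{pmatrix}0&2t\\ 2t\partial_t+1&0\end{pmatrix}
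\]
satisfy $[C_1,C_2]=1$. Hence, for $c\in\C$, the operators
\[
P_1=\partial_{x_1}-C_1,\qquad P_2=\partial_{x_2}-cx_1-cC_2
\]
commute. The system $P_1u=P_2u=0$ on $\C^2\times\C$ thus defines a $\D$-module which is free of rank two over $\cO[\partial_t]$. The order in $\partial_t$ is a good filtration, and $\xi_1,\xi_2$ act on its graded module by strictly triangular matrices. So the characteristic variety is $\{\xi=0\}$, with multiplicity $2$.

For $\gamma\in\Lambda$, the operator $(U_\gamma f)(x,t)=e^{-c\gamma_1x_2}f(x+\gamma,t)$ commutes with $P_1$ and $P_2$. Moreover
\[
U_\gamma U_\delta=e^{-c\delta_1\gamma_2}\,U_{\gamma+\delta}.
\]
The system therefore descends to a twisted module on $X$. Up to inversion, the class of its twist in $H^2(X;\C^\times)=\operatorname{Hom}(\bigwedge^2\Lambda,\C^\times)$ is
\[
\gamma\wedge\delta\mapsto e^{c(\gamma_1\delta_2-\gamma_2\delta_1)}.
\]
As $\Omega_{T/X}$ is trivial, this is also $\kappa$. For $c=1$ it has infinite order. The slope is at most $1/2$ by \eqref{eq:slope}, and it is not smaller by Theorem \ref{th:main}(c).
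\end{proof}

\begin{remark}
With $\Lambda=\Z^2$ the leaves are $(\C^\times)^2$, and every class $\kappa$ occurs as $c$ varies.
\end{remark}

We next show that the lifting condition in Theorem \ref{th:conv}(a) cannot be omitted. The example was suggested by the pentagon identity for the quantum dilogarithm \cite{FK}, although the proof does not use that identity.

\begin{proposition}\label{pr:lyness}
There is a regular $V$ such that $\Omega_{\Sigma/X}$ is trivial on every leaf, while one leaf carries no globally simple module, whatever the twist.
\end{proposition}

\begin{proof}
We construct a representation in $H$ which does not lift to $G$, and then realize it as a holonomy. We take $m=1$.

\emph{Step 1: the representation.} A symplectic automorphism of $\C\{q,p\}$ extends uniquely to an element of $H$ fixing $\tau$, where $q=y$ and $p=\eta/\tau$. Let $\beta=(\sqrt5-1)/2$. For convergent $K=\sum_{n\geq3}K_nq^n$, consider the ring automorphisms
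\begin{gather*}
R\colon(q,p)\mapsto(\beta q-p,\,q),\qquad D\colon(q,p)\mapsto(2q,\,p/2),\\
S_K\colon(q,p)\mapsto(q,\,p-K'(q)).
\end{gather*}
Define $F=\sum_{n\geq3}F_nq^n$ by $F'(q)=\log(\beta^2+\beta e^q)-\beta q$. Then $F_3=\beta^3/6$. In the variables $a=e^q/\beta$, $b=e^p/\beta$, the automorphism $S_FR$ is the Lyness map $(a,b)\mapsto((1+a)/b,a)$, which has order five. Thus $R^5=(S_FR)^5=1$.

Put $\delta_{k,l}(g)=Dg^kD^{-1}g^{-l}$, and define the word
\[
w(D,S)=\delta_{1,1}\circ\delta_{2,1}\circ\delta_{1,2}\circ\delta_{1,1}(S).
\]
Since $\delta_{k,l}(S_K)=S_{kK(2q)-lK(q)}$, we have $w(D,S_K)=S_F$ for the convergent series given by
\[
K_n=\frac{F_n}{(2^n-1)^2(2^n-2)(2^{n+1}-1)}.
\]
Sending $S$ to $S_K$, we obtain a representation
\[
\rho\colon\Gamma=\langle R,D,S\mid R^5,\ (w(D,S)R)^5\rangle\to H.
\]

\emph{Step 2: $\rho$ does not lift.} Give the operators $q,p$ degree $1$, and $\hbar,\hat t$ degree $2$. Let $\widehat A$ be the formal completion of $A(0)$ for this degree. Let $\Sym^k$ be the space of symmetrized homogeneous polynomials of degree $k$ in $q,p$. The spaces $\hbar^{-1}\Sym^k$ for $k\geq3$, together with the elements of positive degree of $\widehat A$, topologically span a pronilpotent Lie algebra $\mathfrak n$. The group
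\[
\exp\mathfrak n\rtimes(SL_2(\C)\times\C)
\]
acts on $\widehat A$, by conjugation and by \eqref{eq:Sp}. This action is faithful: the second factor is detected on the graded ring, and only constants are central in $\widehat A[\hbar^{-1}]$. The change of variable $t\mapsto t+K(y)$ quantizes $S_K$ and acts as $\exp(\hbar^{-1}K(q))$. By (C), any lift of $\rho$ therefore maps $\Gamma$ into this group.

Divide $\mathfrak n$ by $\hbar^{-1}\Sym^4$, by $\Sym^2$, and by all terms of degree at least $3$. The quotient is
\[
\bar{\mathfrak n}=\hbar^{-1}\Sym^3\oplus\Sym^1\oplus\C\hat t\oplus\C\hbar.
\]
By Moyal's formula, its non zero brackets are given, for $\ell,\ell'\in\Sym^1$, by
\begin{equation}\label{eq:moyal}
[\ell,\ell']=\{\ell,\ell'\}\hbar,\qquad
[\hbar^{-1}\ell^3,\hbar^{-1}\ell'^3]=\tfrac32\{\ell,\ell'\}^3\hbar.
\end{equation}
We compute in $\exp\bar{\mathfrak n}\rtimes(SL_2(\C)\times\C)$. Let $\hat R,\hat D,\hat S$ be the images of the generators under a lift. By (C), their components in $\hbar^{-1}\Sym^3$ are $0$, $0$ and $K_3\hbar^{-1}q^3$.

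As $R-1$ is invertible on $\Sym^1$, we may conjugate the lift by an element of $\exp\Sym^1$ so that $\hat R$ has no $\Sym^1$-component. The relation $\hat R^5=1$ then kills its component in the factor $\C$, and next those along $\hat t$ and $\hbar$. So $\hat R=R$.

The commutator $\delta_{1,1}(\hat S)$ lies in $\exp\bar{\mathfrak n}$ and has no $\hat t$-component. The next two operations multiply its $\Sym^1$-component by $(2D-1)(D-2)$, which vanishes on $\Sym^1$. The last one removes the $\hbar$-component, since $\Sym^1$ commutes with $\hbar^{-1}\Sym^3$ in $\bar{\mathfrak n}$. Hence
\[
w(\hat D,\hat S)=\exp v,\qquad v=F_3\hbar^{-1}q^3.
\]
With $\{p,q\}=1$, the brackets $\{q,R^kq\}$ for $k=1,2,3,4$ are $1,\beta,-\beta,-1$. By \eqref{eq:moyal}, the $\hbar$-component of the logarithm of $(\exp v\cdot R)^5=\prod_{k=0}^4\exp(R^kv)$ is
\[
\tfrac12\sum_{0\leq k<l\leq4}[R^kv,R^lv]
=\tfrac34F_3^2\,(4+3\beta^3-2\beta^3-1)\,\hbar\neq0.
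\]
This contradicts the second relation of $\Gamma$.

\emph{Step 3: realization.} We use classical theorems of Grauert and Siu, for which see \cite{Fo}. Let $\Sigma$ be a Stein manifold with the homotopy type of the presentation $2$-complex of $\Gamma$, for instance a Grauert tube over an open regular neighborhood of this complex in Euclidean space. The suspension of $\rho$ is a germ along $\Sigma$ of a fibration $W\to\Sigma$ in symplectic surfaces. It has a flat symplectic connection, for which the section $\Sigma$ is horizontal with holonomy $\rho$.

The normal bundle of $\Sigma$ has structure group $SL_2(\C)$, so it is topologically trivial. By the Oka--Grauert principle it is holomorphically trivial. On a Stein neighborhood of $\Sigma$ there are thus functions $q,p$ identifying the germ $W$ with that of $\Sigma\times\C^2$ along $\Sigma\times\{0\}$. If the symplectic form of the fibers is $f\,dp\wedge dq$, we replace $p$ by $\int_0^pf\,dp$, so that $f=1$.

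The horizontal vector fields are now $\partial_{x_a}+H_{h_a}$, where $\sum h_a(x,q,p)\,dx_a$ is globally defined and vanishes to second order at $q=p=0$. By flatness, $\partial_{x_a}h_b-\partial_{x_b}h_a+\{h_a,h_b\}$ is independent of $(q,p)$, hence zero. For $X=\Sigma\times\C^2_{y,t}$, the equations
\[
\xi_a+\tau\,h_a(x,y,\eta/\tau)=0,\qquad\tau\neq0,\quad(x,y,\eta/\tau)\in W,
\]
therefore define a conic regular involutive submanifold $V$. Each leaf is locally isomorphic to $\Sigma$ by projection, so its bundle of relative forms over $X$ is trivial. The leaf $\{y=t=0,\ \xi=\eta=0,\ \tau=1\}\simeq\Sigma$ has holonomy $\rho$. We conclude by Step 2 and Proposition \ref{pr:simple}.
\end{proof}

\section{Application: twisted systems on Grassmannians}

Let $\GG$ be the Grassmannian of $k$-planes in $\C^n$, with $0<k<n$. We use the identification
\[
T^*\GG=\{(x,\xi)\in\GG\times\operatorname{End}(\C^n);\ \operatorname{im}\xi\subset x\subset\ker\xi\},
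\]
and the moment map $\mu(x,\xi)=\xi$. The maximal rank of a covector is $\min(k,n-k)$.

\begin{theorem}
Let $\mathfrak S$ be a non trivial twist on $\GG$, and $U\subset\operatorname{End}(\C^n)$ an open subset. Let $\M$ be a non zero coherent $\E_\GG$-module on $\mu^{-1}(U)$, twisted by the pull-back of $\mathfrak S$. Then $\operatorname{supp}\M$ contains a covector of rank $\min(k,n-k)$. In particular, so does the characteristic variety of every non zero coherent $\D_\GG$-module with twist $\mathfrak S$.
\end{theorem}

\begin{proof}
Let $l$ be the largest rank occurring on $\operatorname{supp}\M$, and suppose that $l<\min(k,n-k)$. If $l=0$, then $\M$ is a non zero twisted flat connection on $\GG$, contrary to Lemma \ref{le:sc}.

Let $l>0$, and let $V$ be the set of covectors of rank $l$. Near $V$, the support of $\M$ is contained in $V$. The submanifold $V$ is a $GL_n$-orbit of codimension $(k-l)(n-k-l)$, so $TV^\perp=\ker d\mu$. For $\xi\in\mu(V)$, the fiber $\Sigma=\mu^{-1}(\xi)$ lies in $V$. It is the Grassmannian of $(k-l)$-planes in the space $\ker\xi/\operatorname{im}\xi$ of dimension $n-2l$. Thus $\dim\Sigma=\operatorname{codim}V$, and $TV^\perp=T\Sigma$ along $\Sigma$. So $V$ is involutive, and these fibers are its leaves.

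Choose a leaf $\Sigma$ meeting $\operatorname{supp}\M$. It is simply connected, and $\cO_\GG(1)$ restricts to $\cO_\Sigma(1)$. Therefore
\[
\Omega_{\Sigma/\GG}\simeq\cO_\Sigma(-n+2l)\otimes\cO_\Sigma(n)=\cO_\Sigma(2l)
\]
is a square, and $[\Omega^{1/2}_{\Sigma/\GG}]=1$. By Theorem \ref{th:main}(a), $[\mathfrak S]$ is trivial on $\Sigma$. But $\Sigma$ has positive dimension, so it contains a line of $\GG$, and this line generates $H_2(\GG;\Z)$. Hence $[\mathfrak S]=1$, a contradiction.
\end{proof}

\begin{remark}
The case of modules globally simple along the covectors of rank one is \cite[Theorem 8.1]{DS}. For algebraic modules on the whole of $\GG$, the statement is related to Losev's theorem \cite{Lo} that the associated variety of a simple module meets the open symplectic leaf in the variety of its annihilator. The proof above is analytic, and uses only a neighborhood of one fiber of $\mu$. On Minkowski space, the fibers over covectors of rank one are the complex light rays.
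\end{remark}

\begin{thebibliography}{BGKP}

\bibitem[Ao]{Ao} T. Aoki, \emph{An invariant measuring the irregularity of a differential operator and a microdifferential operator}, J. Math. Pures Appl. 61 (1982).

\bibitem[Ba]{Ba} V. Baranovsky, \emph{Chern classes of quantizable coisotropic bundles}, arXiv:2104.00810.

\bibitem[BGKP]{BGKP} V. Baranovsky, V. Ginzburg, D. Kaledin and J. Pecharich, \emph{Quantization of line bundles on Lagrangian subvarieties}, arXiv:1403.3493.

\bibitem[DP]{DP} A. D'Agnolo and P. Polesello, \emph{Deformation-quantization of complex involutive submanifolds}, arXiv:math/0407212.

\bibitem[DS]{DS} A. D'Agnolo and P. Schapira, \emph{On twisted microdifferential modules I. Non-existence of twisted wave equations}, arXiv:math/0401204.

\bibitem[FK]{FK} L. D. Faddeev and R. M. Kashaev, \emph{Quantum dilogarithm}, Modern Phys. Lett. A 9 (1994).

\bibitem[Fo]{Fo} F. Forstneri\v c, \emph{Stein manifolds and holomorphic mappings}, Springer, 2011.

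\bibitem[Ga]{Ga} O. Gabber, \emph{The integrability of the characteristic variety}, Amer. J. Math. 103 (1981).

\bibitem[K]{K} M. Kashiwara, \emph{Quantization of contact manifolds}, Publ. Res. Inst. Math. Sci. 32 (1996).

\bibitem[KO]{KO} M. Kashiwara and T. Oshima, \emph{Systems of differential equations with regular singularities and their boundary value problems}, Ann. of Math. 106 (1977).

\bibitem[Lo]{Lo} I. Losev, \emph{Bernstein inequality and holonomic modules}, arXiv:1501.01260.

\bibitem[PS]{PS} P. Polesello and P. Schapira, \emph{Stacks of quantization-deformation modules on complex symplectic manifolds}, arXiv:math/0305171.

\bibitem[SK]{SK} M. Sato and M. Kashiwara, \emph{The determinant of matrices of pseudo-differential operators}, Proc. Japan Acad. 51 (1975).

\bibitem[SKK]{SKK} M. Sato, T. Kawai and M. Kashiwara, \emph{Microfunctions and pseudo-differential equations}, in Lecture Notes in Math. 287, Springer, 1973.

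\bibitem[S]{S} P. Schapira, \emph{Microdifferential systems in the complex domain}, Grundlehren Math. Wiss. 269, Springer, 1985.

\end{thebibliography}
\end{document}
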